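# A short proof that speed-aware join-the-shortest-queue is asymptotically optimal in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhambay, Büke and Mukhopadhyay proved that speed-aware join-the-shortest-queue (SA-JSQ) asymptotically minimises the stationary numbers of jobs and of waiting jobs in a heterogeneous system in the Halfin–Whitt regime. We give a short, self-contained proof. It uses four explicit test functions, a deterministic comparison lemma, and a small shift of one Gaussian variable. It needs no partial differential equation, no auxiliary queueing system, and no construction or ergodic theory of a reflected diffusion. The argument also orders the two quantities jointly and proves optimality of the mean waiting and response times.

## 1. Introduction

### The theorem

The $n$th system has $n$ servers, each with its own unlimited first-come-first-served queue. Service times at server $k$ are exponential with rate $v_k$, its *speed*. Jobs arrive in a Poisson stream of rate $\Lambda$, and each is assigned to a queue immediately and irrevocably. Let $q_k$ be the number of jobs at server $k$, including any in service.

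An *admissible* policy chooses the queue, possibly at random, using the current vector $q$ and the speeds. It may depend on $n$. It is *stable* if the Markov chain $q(t)$ has a stationary law. SA-JSQ chooses a fastest server among those with the shortest queue, breaking remaining ties uniformly.

Put $C=\sum_k v_k$ and $\delta=C-\Lambda$. Throughout, $n$ is large, and we assume the following for constants $0<b\le a$ and $\beta,\gamma>0$.

> **(H)** All speeds lie in $[b,a]$. At least $\gamma n$ servers have speed $a$ (call them *fast*), and at least $\gamma n$ have speed $b$ (call them *slow*). Also $\Lambda/n\to1$ and $\delta/\sqrt n\to\beta$.

The model of [1] has pools with speeds $\mu_1>\dots>\mu_M$ and sizes $\gamma_jn+o(\sqrt n)$, where $\gamma_j>0$, $\sum_j\gamma_j\mu_j=1$ and $\Lambda=n-\beta\sqrt n+o(\sqrt n)$. It satisfies (H) with $a=\mu_1$ and $b=\mu_M$.

Define the number of idle servers, the number of waiting jobs, and the centred total number of jobs:
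$$
I=\#\{k:q_k=0\},\qquad W=\sum_k(q_k-1)^+,\qquad S=\sum_kq_k-n=W-I .
$$
Let $(s_n,w_n)$ have the stationary law of $(S,W)/\sqrt n$ under SA-JSQ. Define $(s_n^\Pi,w_n^\Pi)$ likewise under a policy $\Pi$. These are the scaled total and waiting job counts, called $Y_{+1}$ and $Y_{+2}$ in [1].

**Theorem 1** ([1], Theorem 3.7 of the arXiv version). *For every stable admissible policy $\Pi$ and every $y\in\mathbb R$, the limits on the left below exist, and*
$$
\lim_{n\to\infty}P(s_n>y)\le\liminf_{n\to\infty}P(s_n^\Pi>y),\qquad
\lim_{n\to\infty}P(w_n>y)\le\liminf_{n\to\infty}P(w_n^\Pi>y).
$$

We prove a stronger statement, which compares systems of different sizes.

**Theorem 2.** *For every $\alpha>0$ there is $n_0$ with the following property. For all $n,m\ge n_0$ and every stable admissible policy $\Pi$ for the $m$th system, there is a coupling with*
$$
P\big(s_n<s_m^\Pi\ \text{ and }\ w_n<w_m^\Pi\big)\ge1-\alpha .
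$$

*Proof of Theorem 1 from Theorem 2.* Call a Borel set $\Gamma\subset\mathbb R^2$ *increasing* if its indicator is nondecreasing in each coordinate. For such a set, Theorem 2 gives
$$
\limsup_n P\big((s_n,w_n)\in\Gamma\big)\le\liminf_m P\big((s_m^\Pi,w_m^\Pi)\in\Gamma\big).\tag{1}
$$
Taking $\Pi$ to be SA-JSQ itself, which is stable by Lemma 3 below, shows that the limit on the left exists. Now take $\Gamma=\{s>y\}$ or $\Gamma=\{w>y\}$. ∎

### Previous proofs

For identical servers, Winston [12] proved that join-the-shortest-queue is optimal. Eschenfeldt and Gamarnik [5] found its Halfin–Whitt limit, a degenerate reflected diffusion in the plane. Braverman [2] proved tightness of the stationary laws and ergodicity of this diffusion, using Lyapunov functions that solve first-order PDEs.

The proof of Theorem 1 in [1] extends that programme. It has four parts:

1. A process-level limit, obtained through a truncated system and an infinite-dimensional reflection map.
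2. Stationary bounds, obtained by Stein's method, a PDE and estimates on the derivatives of its solution.
3. Ergodicity of the limiting diffusion, obtained from two more PDEs.
4. A coupling with an auxiliary system with movable servers, which needs its own diffusion limit and interchange of limits.

The only other treatment I know is by Büke, Mukhopadhyay and Tekin [3], who extend the theorem to general speed distributions. They remove the truncated system and simplify the fixed-point argument. Their route uses a measure-valued diffusion limit, two auxiliary systems and an interchange of limits. For identical servers, You [13] recently proved stationary convergence for a wide class of policies, taking ergodicity of the limit from [2].

### What is new

Part 2 is replaced by a short computation with explicit functions (Section 2). Parts 1, 3 and 4 are replaced by one direct comparison of two queueing systems (Sections 3–5). The only process limit we need is the martingale central limit theorem in dimension one. The comparison handles every $y$, including $y=0$, with no separate study of atoms. It also yields Theorem 2 and optimality in the mean, which is posed as a problem in the conclusion of [1].

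The idea is as follows. Up to small errors, every policy gives a supersolution of one monotone pair of equations driven by Brownian noise, and SA-JSQ also gives a subsolution. Add a drift of order $\varepsilon$ to the competitor's noise for a time of order $T$. If $\varepsilon T$ is large, this overcomes the difference between the initial states. If $\varepsilon\sqrt T$ is small, it hardly changes the law of the noise. The choice $\varepsilon=T^{-2/3}$ does both.

Several ingredients have precedents.

- Shifting the noise is the idea of asymptotic coupling [7, 8].
- Section 2 uses the drift method [4] and the principle that few servers are idle when many jobs wait [10, 13]. Its first step follows [1], and the cancellation after (6) is Braverman's [2].
- Pang and You [11] use related product-form test functions and running suprema for a version of the limit process with stable noise.

### Standard tools

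Let $G$ be the generator of the chain, whose rates are bounded for each $n$. Besides Doob's inequality, Skorokhod's representation theorem and the recurrence of the one-dimensional Ornstein–Uhlenbeck process, we use three facts.

- **Balance.** If $f$ changes by a bounded amount at each jump, then $E\,Gf=0$ in stationarity. For unbounded $f$, truncate and use dominated convergence.
- **Foster's criterion** [9, Chapter 6]. Suppose the chain is irreducible and $Gf\le\varphi-\psi$, where $f,\varphi,\psi\ge0$, $\varphi$ is bounded, and $f$ and $\psi$ have finite sublevel sets. Then the chain is positive recurrent and $E\psi\le E\varphi$.
- **Martingale central limit theorem** [6, Theorem 7.1.4]. Consider square-integrable martingales starting at $0$, the $n$th having jumps of size at most $n^{-1/2}$. If their predictable quadratic variations are continuous and tend to $2t$ in probability for each $t$, they converge in law to $\sqrt2B$, where $B$ is standard Brownian motion.

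## 2. Stationary estimates

Define the unused capacity and the rate at which $W$ decreases:
$$
U=\sum_{k:\,q_k=0}v_k,\qquad R=\sum_{k:\,q_k\ge2}v_k .
$$
In every state,
$$
bI\le U\le aI,\qquad R\le aW.\tag{2}
$$
Since $GS=U-\delta$, balance gives, for every stable policy,
$$
EU=\delta,\qquad EI\le\delta/b.\tag{3}
$$
Under SA-JSQ, the inequalities $bI\le U$ and $R\le aW$ are nearly equalities.

**Lemma 3.** *SA-JSQ is stable, with a unique stationary law. The sequence $(w_n)$ is uniformly integrable, and*
$$
E(U-bI)+E(aW-R)=o(\sqrt n).\tag{4}
$$

*Proof.* The empty state is reachable from every state, so the chain has a unique closed class, to which we restrict it. Stability is proved in Step 2, which does not use Step 1.

**Step 1: idle servers are slow.** Let $K$ count the idle servers that are not slow. It decreases at rate $\Lambda$ when positive, and increases at rate at most $C-b\gamma n$. Hence
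$$
G\binom{K+1}2\le(C-b\gamma n)(K+1)-\Lambda K\le C-(b\gamma n-\delta)K .
$$
Balance gives $EK=O(1)$, so $E(U-bI)\le aEK=O(1)$.

**Step 2: overflow.** Put $c_k=2$ for fast servers and $c_k=1$ for the others. Let $h_k=(q_k-c_k)^+$ and $H=\sum_kh_k$. Then $W=X+H$, where $X$ counts the fast servers with at least two jobs. Let $F$ be the set of states in which $q_k\ge c_k$ for all $k$. Under SA-JSQ, an arrival increases $H$ exactly when the state is in $F$.

On $F$, the server $i$ receiving the arrival satisfies $h_i+1\le q_i\le q_k\le h_k+2$ for every $k$. Averaging with weights $v_k/C$ gives $h_i+1\le2+C^{-1}\sum_kv_kh_k$. Therefore, in every state,
$$
G\sum_k\binom{h_k+1}2\le2\Lambda\mathbf 1_F+\frac\Lambda C\sum_kv_kh_k-\sum_kv_kh_k\le2\Lambda\mathbf 1_F-\frac{b\delta}CH .
$$
Foster's criterion proves stability and gives
$$
EH\le\frac{2\Lambda C}{b\delta}P(F)=O(n^{3/2})\,P(F).\tag{5}
$$

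**Step 3: an exponential moment.** Put $z=1+\delta/(2\Lambda)$, so that $\log z\sim\beta/(2\sqrt n)$. We show that $Ez^X=O(1)$.

Let $J=X-I=S-H$, and let $D=\sum_{k:\,h_k>0}v_k$ be the rate at which $H$ decreases. Then $J$ increases at rate $\Lambda(1-\mathbf 1_F)$ and decreases at rate $C-U-D$. Since $z\Lambda-C=-\delta/2$,
$$
\frac z{z-1}\,Gz^J=z^J(U-\delta/2)+z^J(D-z\Lambda\mathbf 1_F).\tag{6}
$$
Let $n_a$ be the number of fast servers. We have $J\le n_a$, with equality on $F$. So the last term in (6) is at most $z^{n_a}(D-\Lambda\mathbf 1_F)=-z^{n_a}GH$, which has mean zero. Balance and (2) now give
$$
Ez^J\le\frac2\delta E[Uz^J]\le\frac{2a}\delta E[Iz^X].
$$
Also $z^X-z^J=z^X(1-z^{-I})\le(z-1)Iz^X$. Consequently
$$
Ez^X\le\rho\,E[Iz^X],\qquad\text{where }\rho=2a/\delta+z-1=O(n^{-1/2}).\tag{7}
$$

Next consider $z^X\binom{I+1}2$. No transition changes both $X$ and $I$, and $X$ increases only when $I=0$. So changes in $X$ cannot increase this function. The count $I$ decreases at rate $\Lambda$ when positive, and increases at rate at most $C-aX$. Thus
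$$
G\Big[z^X\binom{I+1}2\Big]\le z^X\big[(C-aX)(I+1)-\Lambda I\big]\le z^X\big[C+(\delta-aX)I\big].
$$
Balance and (7) yield
$$
E[XIz^X]\le\tfrac12x_0\,E[Iz^X],\qquad\text{where }x_0=2(C\rho+\delta)/a=O(\sqrt n).
$$
By Markov's inequality, the event $\{X>x_0\}$ contributes at most half of $E[Iz^X]$. Hence $E[Iz^X]\le2z^{x_0}EI$. By (7) and (3),
$$
Ez^X\le2\rho z^{x_0}\delta/b=O(1).
$$

**Step 4: conclusion.** Step 3 shows that $X/\sqrt n$ is uniformly integrable. It also gives $P(F)\le z^{-\gamma n}Ez^X=O(e^{-c\sqrt n})$ for some $c>0$, so $EH\to0$ by (5). Thus $W/\sqrt n=(X+H)/\sqrt n$ is uniformly integrable. Finally $R\ge aX$, so $E(aW-R)\le aEH\to0$. ∎

## 3. Inequalities for sample paths

Write
$$
\mathcal Af(t)=\int_0^tbe^{-b(t-u)}f(u)\,du .
$$
Fix a horizon $2T$, a level $\ell>0$ and a tolerance $\eta>0$. Let $s,w,Z$ be càdlàg functions on $[0,2T]$ with $w\ge\max(s,0)$.

Call $(s,w)$ a *supersolution with input $Z$* if, for all $0\le u\le t\le2T$,
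$$
s(t)\ge e^{-bt}s(0)+Z(t)+\mathcal Aw(t),\tag{8}
$$
$$
w(t)\ge e^{-a(t-u)}\min(s(u),\ell)-\eta.\tag{9}
$$
Call it a *subsolution with input $Z$* if, for all such $u$ and $t$,
$$
s(t)\le e^{-bt}s(0)+Z(t)+\mathcal Aw(t)+\eta,\tag{10}
$$
$$
w(t)\le\max\Big\{e^{-a(t-u)}w(u),\ \sup_{u\le r\le t}e^{-a(t-r)}s(r)\Big\}+\eta.\tag{11}
$$

Let $\xi(t)=\sqrt2B(t)-\beta t$, and define the Ornstein–Uhlenbeck process
$$
Z_\infty(t)=\int_0^te^{-b(t-u)}\,d\xi(u)=\xi(t)-\mathcal A\xi(t).
$$

**Lemma 4.** *Run any sequence of stable admissible policies in stationarity, and put $(s,w)=(S,W)/\sqrt n$. There are processes $Z_n\Rightarrow Z_\infty$, each a function of the queue-length path, such that for all fixed $T,\ell,\eta>0$:*

1. *With probability tending to one, $(s,w)$ is a supersolution with input $Z_n$.*
2. *Under SA-JSQ, with probability tending to one, it is also a subsolution with input $Z_n$. Moreover, $\sup_{t\le2T}|s(t)|$ is tight.*

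*Proof.* **The inequalities for $s$.** Set
$$
\xi_n(t)=s(t)-s(0)-n^{-1/2}\int_0^tU\,du.\tag{12}
$$
Since $GS=U-\delta$, the process $\xi_n(t)+\delta t/\sqrt n$ is a martingale with jumps $\pm n^{-1/2}$. Its predictable quadratic variation is $n^{-1}\int_0^t(\Lambda+C-U)\,du$, which tends to $2t$ in $L^1$ by (3). Hence $\xi_n\Rightarrow\xi$, and $Z_n:=\xi_n-\mathcal A\xi_n\Rightarrow Z_\infty$. Under SA-JSQ, tightness of $\sup_{t\le 2T}|s(t)|$ follows from (12), (3) and Lemma 3.

Because $I=W-S$, equation (12) reads
$$
ds=d\xi_n+b(w-s)\,dt+n^{-1/2}(U-bI)\,dt.
$$
Solving this linear equation for $s$ gives
$$
s(t)=e^{-bt}s(0)+Z_n(t)+\mathcal Aw(t)+n^{-1/2}\int_0^te^{-b(t-u)}(U-bI)\,du .
$$
The last term is nonnegative, which proves (8). Under SA-JSQ its supremum over $[0,2T]$ tends to zero in mean by (4), which proves (10).

**The inequalities for $w$.** To prove (9), let $V=\min(W,\lceil\ell\sqrt n\rceil)$. To prove (11) under SA-JSQ, let $V=W$. In both cases $EV=O(\sqrt n)$, and $V$ moves by unit jumps. Its downward rate is $R_V=R\,\mathbf 1_{\{V=W\}}\le aV$.

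Let $V^\uparrow$ count the upward jumps of $V$. Let $N(t)$ be the number of its downward jumps by time $t$, minus $\int_0^tR_V\,du$. This is a martingale with $EN(2T)^2=2T\,ER_V=O(\sqrt n)$. By Doob's inequality, $N^*=\sup_{t\le2T}|N(t)|$ satisfies $N^*/\sqrt n\to0$ in probability.

We have $dV=-aV\,dt+dV^\uparrow+(aV-R_V)\,dt-dN$. Solving for $V$ and integrating the $dN$ term by parts gives, for all $u\le t\le2T$,
$$
\Big|V(t)-e^{-a(t-u)}V(u)-\int_{(u,t]}e^{-a(t-r)}\big[dV^\uparrow(r)+(aV-R_V)\,dr\big]\Big|\le2N^*.\tag{13}
$$
The integral is nonnegative, and $W\ge V\ge\min(S,\ell\sqrt n)$. This proves (9).

For (11), let $r$ be the time of the last upward jump of $W$ in $(u,t]$, or $r=u$ if there is none. Applying (13) on $(r,t]$ gives
$$
W(t)\le e^{-a(t-r)}W(r)+\int_0^{2T}(aW-R)\,dt'+2N^* .
$$
The last two terms do not depend on $u$ or $t$. By (4) and the bound on $N^*$, they are $o(\sqrt n)$ in probability. Under SA-JSQ, $W$ increases only when no server is idle. So either $r=u$ or $W(r)=S(r)$, and (11) follows. ∎

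## 4. A deterministic comparison

In this section primes label a second system; they are not derivatives.

**Lemma 5.** *For each $L\ge1$, the following holds for all sufficiently large $T$ and all $\ell\ge L+1$, with*
$$
\varepsilon=T^{-2/3},\qquad\eta=\varepsilon e^{-aT}/16 .
$$
*Let $(s,w)$ be a subsolution with input $Z$, and let $(s',w')$ be a supersolution with input $Z'$. Suppose that:*

- **(i)** *$w(0)\le L$, $w(T)\le L$ and $s'(0)\ge-L$;*
- **(ii)** *$s\le\ell-1$ on $[0,2T]$;*
- **(iii)** *$Z'(t)\ge Z(t)+\varepsilon(1-e^{-bt})-\eta$ on $[0,2T]$;*
- **(iv)** *$Z'(r)>2L+1$ for some $r\in[T,2T]$.*

*Then $s(2T)<s'(2T)$ and $w(2T)<w'(2T)$.*

*Proof.* Put $\kappa=T^{-3/4}$ and $g(t)=3Le^{-\kappa t}$. Take $T$ so large that
$$
\varepsilon\le1,\qquad\kappa\le a,\qquad3L\kappa/b\le\varepsilon/4,\qquad g(T)\le\varepsilon/4 .
$$

**Step 1: the first coordinate.** Suppose that $s-s'\le g$ on $[0,t)$, where $0\le t\le2T$. By (ii), we then have $s\le\min(s',\ell)+g$ on $[0,t)$. For $r\le u<t$, inequality (9) and $\kappa\le a$ give
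$$
e^{-a(u-r)}s(r)\le w'(u)+\eta+g(u).
$$
Also $e^{-au}w(0)\le g(u)$ and $w'(u)\ge0$. Applying (11) on $[0,u]$, we get
$$
w(u)-w'(u)\le g(u)+2\eta\qquad(u<t).\tag{14}
$$
Subtract (8) for $s'$ from (10) for $s$. Use (iii), (14) and $s(0)-s'(0)+\varepsilon\le2L+1\le g(0)$ to obtain
$$
s(t)-s'(t)\le e^{-bt}g(0)+\mathcal Ag(t)-\varepsilon+4\eta .
$$
Integration by parts shows that
$$
e^{-bt}g(0)+\mathcal Ag(t)=g(t)+\kappa\int_0^te^{-b(t-u)}g(u)\,du\le g(t)+\varepsilon/4 .
$$
Since $4\eta\le\varepsilon/4$, we conclude that
$$
s(t)-s'(t)\le g(t)-\varepsilon/2.\tag{15}
$$

If $s-s'>g$ somewhere, let $t$ be the infimum of such times. Then (15) holds at $t$, while right-continuity gives $s(t)-s'(t)\ge g(t)$. This is a contradiction. So $s-s'\le g$ everywhere, and (15) holds for every $t\in[0,2T]$. As $g\le\varepsilon/4$ on $[T,2T]$, using (ii) again gives
$$
\min(s',\ell)\ge s+\varepsilon/4\quad\text{on }[T,2T].\tag{16}
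$$
In particular, $s(2T)<s'(2T)$.

**Step 2: the second coordinate.** Let
$$
p=\sup_{T\le r\le2T}e^{-a(2T-r)}\min(s'(r),\ell).
$$
By (9), $w'(2T)\ge p-\eta$. By (16),
$$
\sup_{T\le r\le2T}e^{-a(2T-r)}s(r)\le p-e^{-aT}\varepsilon/4=p-4\eta .
$$
At the time $r$ in (iv), inequality (8) gives $s'(r)\ge L+1$. Hence
$$
p\ge e^{-aT}(L+1)\ge e^{-aT}w(T)+4\eta.
$$
So both terms in the maximum in (11), taken on $[T,2T]$, are at most $p-4\eta$. Therefore $w(2T)\le p-3\eta<w'(2T)$. ∎

## 5. Proof of Theorem 2

Take arbitrary sequences $n_j,m_j\to\infty$ and stable admissible policies $\Pi_j$. Run in stationarity the $n_j$th system under SA-JSQ and the $m_j$th system under $\Pi_j$. Call their scaled paths $(s,w)$ and $(s',w')$, and call their inputs from Lemma 4 $Z^{(j)}$ and $Z'^{(j)}$.

Fix $\alpha>0$. At any fixed time each system has its stationary law. Since the sequences and $\alpha$ are arbitrary, it suffices to couple the two paths so that the conclusion of Lemma 5 fails with probability at most $4\alpha+o(1)$.

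**Choice of constants.** We choose $L$, $T$ and $\ell$ in this order, all independently of $j$.

1. By Lemma 3, $Ew(0)$ is bounded in $j$. By (3) and $S\ge-I$, so is the mean of the negative part of $s'(0)$. Choose $L\ge1$ so that (i) fails with probability at most $\alpha$. By stationarity, the same $L$ works for every $T$.

2. Choose $T$ large enough for Lemma 5, and so that
$$
bT^{-1/6}\le\alpha,\qquad P\Big(\sup_{[T,2T]}Z_\infty\le2L+1\Big)\le\alpha .
$$
The second condition holds for all large $T$. Indeed, $Z_\infty(T+t)=e^{-bt}Z_\infty(T)+\tilde Z(t)$, where the variables $Z_\infty(T)$ are tight and $\tilde Z$, a copy of $Z_\infty$, is almost surely unbounded above. Since $Z'^{(j)}\Rightarrow Z_\infty$, condition (iv) fails with probability at most $\alpha+o(1)$. The constants $\varepsilon$ and $\eta$ are now fixed.

3. By the tightness in Lemma 4, choose $\ell\ge L+1$ so that (ii) fails with probability at most $\alpha$.

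By Lemma 4, the subsolution and supersolution properties fail with probability $o(1)$. All these bounds hold under any coupling. It remains to arrange (iii).

**The coupling.** On $[0,2T]$, the process $\sqrt2B(t)$ is the sum of a Brownian bridge and an independent linear term $t\zeta/\sqrt T$, where $\zeta=B(2T)/\sqrt{2T}$ is standard normal. Adding $b\varepsilon\sqrt T$ to $\zeta$ adds $b\varepsilon t$ to $\xi(t)$, and hence adds $\varepsilon(1-e^{-bt})$ to $Z_\infty(t)$.

This shift changes the law of $\zeta$ by at most $b\varepsilon\sqrt T=bT^{-1/6}\le\alpha$ in total variation. A maximal coupling, with a common bridge, therefore gives two copies $Z_\infty,Z'_\infty$ of the Ornstein–Uhlenbeck process such that
$$
P\big(Z'_\infty(t)=Z_\infty(t)+\varepsilon(1-e^{-bt})\text{ for all }t\le2T\big)\ge1-\alpha.\tag{17}
$$

The limit in Lemma 4 has continuous paths. So, by Skorokhod's representation theorem, the first queueing system can be coupled with $Z_\infty$ so that $\sup_{[0,2T]}|Z^{(j)}-Z_\infty|\to0$ in probability. The second system can be coupled with $Z'_\infty$ in the same way.

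Sample $(Z_\infty,Z'_\infty)$ as in (17). Then sample each queueing path from its conditional law given its own Ornstein–Uhlenbeck path. These conditional laws exist because the path spaces are Polish, and each queueing system keeps its original law. Under this coupling, (iii) fails with probability at most $\alpha+o(1)$.

Lemma 5 is deterministic, so the coupling need not respect any filtration. Its hypotheses all hold with probability at least $1-4\alpha-o(1)$. ∎

This completes the proof of Theorem 1.

## 6. Complements

Nothing in this section is needed for Theorems 1 and 2.

The pairs $(s_n,w_n)$ are tight by (3) and Lemma 3, and their upper-orthant probabilities converge by (1). Hence they converge in law to a probability measure $\pi$.

**Corollary 6 (means).** *For every stable admissible $\Pi$,*
$$
\lim_nEw_n\le\liminf_nEw_n^\Pi,\qquad\lim_nEs_n\le\liminf_nEs_n^\Pi,
$$
*and the limits on the left are finite.*

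*Proof.* Uniform integrability, Theorem 1 and Fatou's lemma give
$$
\lim_nEw_n=\int w\,d\pi=\int_0^\infty\lim_nP(w_n>y)\,dy\le\liminf_nEw_n^\Pi .
$$
For the second inequality use $S=W-I$. Every stable policy has $EI\le\delta/b$, while SA-JSQ has $EI=\delta/b-o(\sqrt n)$ by (3) and (4). ∎

By Little's law, the mean waiting time is $EW/\Lambda$ and the mean response time is $(n+ES)/\Lambda$. So SA-JSQ minimises both up to $o(n^{-1/2})$.

The same comparison identifies $\pi$. On the state space $\{w\ge\max(s,0)\}$, consider
$$
s(t)=e^{-bt}s(0)+Z_\infty(t)+\mathcal Aw(t),\qquad
w(t)=\max\Big\{e^{-at}w(0),\ \sup_{r\le t}e^{-a(t-r)}s(r)\Big\}.\tag{18}
$$
Substituting the second equation into the first gives a Volterra equation that is Lipschitz in the uniform norm. Picard iteration gives a unique solution, continuous in the initial state. The solution is therefore a Markov process whose semigroup preserves bounded continuous functions. By Skorokhod's reflection formula, $(s-w,w)$ is the two-dimensional reflected Ornstein–Uhlenbeck process of [1].

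**Corollary 7 (interchange of limits).** *From every initial state, the solution of (18) converges in law to $\pi$, which is its unique stationary law.*

*Proof.* The solution is both a subsolution and a supersolution with input $Z_\infty$. In Section 5 it can replace the primed system without further change.

It can also replace the unprimed system, with stationary SA-JSQ as the primed one. For this, replace the hypothesis $w(T)\le L$ in (i) by $w'(T)\le L-1$. Step 1 of Lemma 5 does not use that hypothesis, and (14) then gives $w(T)\le w'(T)+1\le L$.

Both comparisons work for every sufficiently large $T$. So for each increasing set $\Gamma$,
$$
\lim_{t\to\infty}P\big((s(t),w(t))\in\Gamma\big)=\lim_{n\to\infty}P\big((s_n,w_n)\in\Gamma\big).
$$
Taking upper orthants proves convergence in law to $\pi$. Continuity of the semigroup in the initial state makes $\pi$ stationary, and convergence from every state makes it unique. ∎

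**Remark (more general speeds).** It is enough that, for each $\theta>0$, the fraction of speeds within $\theta$ of $a$ and the fraction within $\theta$ of $b$ both have positive lower limits. This covers deterministic speeds with a general limiting distribution, as studied in [3].

To see this, call a server fast if $v_k\ge a-\theta_n$ and slow if $v_k\le b+\theta_n$, where $\theta_n\to0$ so slowly that each class has at least $n^{3/4}$ members. In Lemma 3, replace $\gamma n$ by $n^{3/4}$ and $aX$ by $(a-\theta_n)X$, adjusting $x_0$ accordingly. Then $EK=O(n^{1/4})$, $Ez^X=O(1)$ and $EH\to0$. Since $U-bI\le aK+\theta_nI$ and $aW-R\le aH+\theta_nX$, estimate (4) still holds. The rest is unchanged.
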